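\documentstyle[prb,aps,preprint]{revtex}
\tighten
\begin{document}
\draft
\title{Correlation energies of crystalline insulators from Wannier functions:
An incremental expansion with guaranteed convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wannier-function description of crystalline insulators, which is known to
reproduce Bloch-orbital energies at the Hartree-Fock level, is shown to do so at
correlated levels as well. For any three-dimensional insulator with exponentially
localized Wannier functions and unscreened Coulomb interaction, the increments of the
second-order and random-phase correlation energies are multiplied by explicit weights,
and their sum is proved to converge geometrically to the Bloch-orbital value.
The weights and the rate depend on a single condition number $\kappa$.
The customary unweighted sum converges if $\kappa<2$. In the random-phase case,
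neither this threshold nor the rate can be improved in a bound that holds uniformly
for given $\kappa$. Geometric convergence is also proved for coupled-cluster doubles,
under a contraction condition on the amplitude equations.
\end{abstract}

\section{INTRODUCTION}
\label{intro}
A wave-function calculation on a crystal has to pass to the limit of infinitely many
electrons. With Bloch orbitals this is done by refining a mesh in the Brillouin zone.
With localized orbitals one would rather correlate a few electrons at a time, keep the
others frozen, and assemble the energy per cell from the pieces. The second route
lets one use molecular methods almost unchanged, but one has to know that it leads to the
same answer as the first.

At the Hartree-Fock (HF) level this was demonstrated by Shukla, Dolg, Fulde and
Stoll~\cite{sdfs}, who determined the Wannier functions of Li$_2$O and Na$_2$O directly
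and reproduced the Bloch-orbital cohesive energies to about a millihartree. These
energies amount to only 67\% and 57\% of the measured ones. The authors proposed to
obtain the remainder by carrying Stoll's method of increments~\cite{stoll} over to the
infinite crystal, and they later did so for LiH~\cite{lih}. Incremental and other
local correlation schemes have since been applied to many
solids~\cite{paulus,muller,ye}.

The HF agreement rests on the invariance of a determinant under orbital rotations.
The correlated energy, however, is an infinite series of one-cell, two-cell and higher
increments, whose convergence has been judged from its first few terms. It appears
rapid for MgO~\cite{mgo}, while for mercury it is a delicate matter~\cite{hg}.
On the Bloch side, the finite-size error of coupled-cluster theory has been analyzed
mathematically~\cite{xing}. We know of no corresponding theorem for the increments of a
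crystal. Two things stand in the way. Excitations in distant cells are coupled by
a dipolar $R^{-3}$ interaction, which is not absolutely summable in three dimensions,
and the polarizability of a real solid is not small.

In the present paper we prove such a theorem. It holds without any weak-coupling
assumption for second-order M{\o}ller-Plesset theory (MP2) and the direct random-phase
approximation (RPA), and under a contraction condition for coupled-cluster doubles
(CCD). We regard the incremental series as the Taylor series of the energy of a crystal
in which each cell is correlated with probability $p$, and we determine a region of
complex $p$ in which this energy is analytic. The closest mathematical work is that of
Duerinckx and Gloria~\cite{dg}, who proved analyticity in the concentration, in an
unspecified neighborhood of $[0,1]$, for the effective conductivity of a random
composite. We also use three older ideas: the augmented space of
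Mookerjee~\cite{mook}, positivity of operator products under bounds on condition
numbers~\cite{strang}, and the summation of series by conformal mapping~\cite{ciulli}.

In section \ref{theory} we define the increments and state the results.
Section \ref{results} contains the derivations, which are entirely analytic.
Our conclusions, and the limits of what has been shown, are given in section
\ref{conclusion}.

\section{THEORY}
\label{theory}
We start from a periodic closed-shell HF solution with band gap $E_g>0$, in a basis with
finitely many functions per cell. The cells are labeled by $x,y\in{\bf Z}^3$. We assume
that the occupied orbitals $i,j,\ldots$ and the virtual orbitals $a,b,\ldots$ are real
orthonormal Wannier functions with pointwise exponential decay, and that the Fock
matrix $f$ between them decays exponentially. For the existence of such functions see
ref.~\cite{brouder}. Core orbitals may be left frozen throughout. Below, $C$ and $\beta$
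denote positive constants which may change from line to line.

For a finite set $X$ of cells, let $E(X)$ be the correlation energy obtained when only
the occupied orbitals of $X$ are excited, into the full virtual space, with the rest of
the crystal frozen. The increments and their totals of order $n$ per cell are
\begin{equation}
\Delta(X)=\sum_{Z\subset X}(-1)^{|X|-|Z|}E(Z),\qquad
E_n=\frac1n\sum_{X\ni0,\ |X|=n}\Delta(X).
\label{inc}
\end{equation}
The method of increments takes $\sum_nE_n$ for the Bloch-orbital correlation energy per
cell, $E_c$. For a finite region $Y$ we write
$E_n(Y)=|Y|^{-1}\sum_{X\subset Y,|X|=n}\Delta(X)$.

On the space spanned by the pairs $|ia\rangle$ we introduce the matrices
\[
D_{ia,jb}=\delta_{ij}f_{ab}-f_{ij}\delta_{ab},\qquad B_{ia,jb}=2(ia|jb),\qquad
\tilde B_{ia,jb}=2(ia|jb)-(ib|ja),
\]
so that $D\ge E_g$ and $B\ge0$. Let $\Pi_x$ project on the pairs with $i$ in cell $x$.
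A subscript $X$ denotes restriction to the range of $\Pi_X=\sum_{x\in X}\Pi_x$.
With $g_X(\lambda,\omega)=(D_X+2\lambda B_X+\omega^2D_X^{-1})^{-1}$, the RPA energy
is~\cite{furche}
\[
E(X)=\frac1{4\pi}\int_{-\infty}^{\infty}{\rm tr}\,
[\ln(1+2B_Xg_X(0,\omega))-2B_Xg_X(0,\omega)]\,d\omega .
\]
Now $g_X$ is the upper left block of $R_X=M_X^{-1}$, where
\[
M=H+\omega J,\qquad
H=\left(\begin{array}{cc}D+2\lambda B&0\\0&D\end{array}\right),\qquad
J=\left(\begin{array}{cc}0&1\\-1&0\end{array}\right).
\]
We extend $R_X$ by zero outside $X$ and let $B$ and $\tilde B$ act on the upper block.
Taylor's formula in $\lambda$ then gives
\begin{equation}
E(X)=-\frac1\pi\int_{-\infty}^{\infty}d\omega\int_0^1d\mu(\lambda)\;
{\rm tr}\,(R_XBR_XB'),
\label{energy}
\end{equation}
with $B'=B$ and $d\mu=(1-\lambda)d\lambda$. The MP2 energy is also given by
Eq.~(\ref{energy}), with $B'=\tilde B$ and $\mu$ a mass $1/2$ at $\lambda=0$. This
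follows from
$\int d\omega\,d_1d_2/[(d_1^2+\omega^2)(d_2^2+\omega^2)]=\pi/(d_1+d_2)$ for $d_1,d_2>0$.

We call $\kappa>1$ a {\em condition number} of the crystal if, for every $\lambda$ in the
support of $\mu$, there is an operator $A_\lambda$ commuting with all $\Pi_x$ such that
\begin{equation}
A_\lambda\le D+2\lambda B\le\kappa A_\lambda .
\label{kappa}
\end{equation}
A finite $\kappa$ always exists. Let $W$ be the total width of the correlated occupied
bands, and take for $A_\lambda$ the virtual Fock matrix minus the energy of the valence
band top. Then $A_\lambda\le D\le(1+W/E_g)A_\lambda$, and we may use
\begin{equation}
\kappa=1+W/E_g\quad\mbox{(MP2)},\qquad
\kappa=\epsilon\,(1+W/E_g)\quad\mbox{(RPA)}.
\label{kbound}
\end{equation}
Here $\epsilon=1+2\|D^{-1/2}BD^{-1/2}\|$ is the top of the spectrum of the static RPA
dielectric matrix, which is shown to be finite in section \ref{sums}. These values are
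conservative, because on-site level splittings and Coulomb terms can be absorbed in
$A_\lambda$.

The weights are fixed by $\kappa$. We put
\begin{equation}
s=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad q=s^2,\qquad
r=4s\prod_{n\ge1}\left(\frac{1+q^{2n}}{1+q^{2n-1}}\right)^4<1 .
\label{rate}
\end{equation}
Thus $r$ is the elliptic modulus with nome $q$. With $K$ the corresponding complete
elliptic integral, we define
\begin{equation}
\Phi(\zeta)=\sin^2\left[\frac{\pi}{2K}\int_0^{\sqrt\zeta}
\frac{du}{\sqrt{(1-u^2)(1-r^2u^2)}}\right],\qquad
w_{nN}=\sum_{j=n}^N[\zeta^j]\,\Phi(\zeta)^n ,
\label{weights}
\end{equation}
where $[\zeta^j]$ extracts a Taylor coefficient. We shall see that $0\le w_{nN}\le1$.

{\bf Result 1.} {\em For MP2 and RPA the following statements hold.}

(a) {\em The sum defining $E_n$ converges absolutely. Sets of diameter at least $L\ge2$
contribute at most $C_nL^{-3}(\ln L)^{n-1}$.}

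(b) {\em For every $r'$ with $r<r'<1$ and all $N$,}
\begin{equation}
\Big|E_c-\sum_{n=1}^Nw_{nN}E_n\Big|\le C\,r'^N .
\label{main}
\end{equation}
{\em The same bound holds for every finite $Y$, with $E(Y)/|Y|$ and $E_n(Y)$ in place of
$E_c$ and $E_n$, and with $C$ independent of $Y$.}

(c) {\em For every $\kappa'>\kappa$ one has $|E_n|\le C(\kappa'-1)^n$. If $\kappa<2$,
then $\sum_nE_n=E_c$.}

For CCD we need a norm on the amplitudes $t_{ij}^{ab}$. Let $i,a,j,b$ lie in the cells
$x,x+u,y,y+v$. On fixing $u$, $v$ and the four orbital labels within the cells, we obtain
a matrix in $x,y$. We define $\|t\|_*$ as the sum of the operator norms of all these
matrices. Let ${\cal D}$ be the Fock term of the amplitude equations, with the elements
$f_{ij}$ between different cells omitted. Solving for this term brings the equations
to the form
\begin{equation}
t=\chi_X[t^0+{\cal L}t+{\cal N}(t,t)],
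\label{ccd}
\end{equation}
where $\chi_X$ discards amplitudes with a hole outside $X$, and $t^0$ is
$-{\cal D}^{-1}$ applied to the array $(ia|jb)$. Let $a_0,a_1,a_2$ be the norms of
$t^0$, of the linear map ${\cal L}$ and of the bilinear map ${\cal N}$. They do not
depend on $X$.

{\bf Result 2.} {\em The numbers $a_0,a_1,a_2$ are finite. Suppose that
$q=a_1+2\sqrt{a_0a_2}<1$, and define $\kappa$ from this $q$ by Eq.~(\ref{rate}).
Then Eq.~(\ref{ccd}) has a convergent series solution for every $X$ and for the whole
crystal. Statements} (b) {\em and} (c) {\em hold for its energy, with $E_n$ the limit of
$E_n(Y)$ over growing cubes.}

{\bf Result 3.} {\em Consider RPA for the class of all finite matrix models with
$D=1$ and $0\le2B\le\kappa-1$, with one pair state per cell. They satisfy}
(b) {\em with a common $C$. For every $r''<r$ there is $c>0$ such that, whatever weights
are given to the first $N$ orders, the worst error per cell in this class is at least
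$c\,r''^N$. If $\kappa>2$, the worst error of the unweighted sum grows geometrically
with $N$.}

\section{CALCULATIONS AND RESULTS}
\label{results}
We first treat the lattice sums at fixed order. We then derive the central estimate,
which controls all orders together, and deduce Result 1. The last two subsections
establish Results 2 and 3.

\subsection{Integrals and lattice sums}
\label{sums}
Write $k(x)=(1+|x|)^{-3}$. The product $\rho$ of an occupied orbital in cell $x$ and a
virtual orbital in cell $x+u$ has zero charge. It decays exponentially about $x$, with
a prefactor $Ce^{-\beta|u|}$. The multipole expansion therefore gives
\begin{equation}
|(ia|jb)|\le Ce^{-\beta(|u|+|v|)}k(x-y).
\label{dip}
\end{equation}

Although $k$ is not summable, the array $(ia|jb)$ has a finite norm $\|\cdot\|_*$. To see
this, consider the Coulomb energy of a superposition $\sum_xc_x\rho_x$ of translates of
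$\rho$. It is proportional to
$\int|\hat c({\bf k})|^2|\hat\rho({\bf k})|^2|{\bf k}|^{-2}d^3{\bf k}$. For
$|{\bf k}|\le1$, neutrality gives $|\hat\rho|\le Ce^{-\beta|u|}|{\bf k}|$. The part
$|{\bf k}|>1$ is bounded by a multiple of the squared $L^2$ norm of the superposition.
Both parts are thus at most $Ce^{-2\beta|u|}\sum|c_x|^2$. By the Schwarz inequality, the
matrix $(ia|jb)$ at fixed $u,v$ has norm at most $Ce^{-\beta(|u|+|v|)}$.

In particular $B$ is bounded. So is $\tilde B$, since the rows and columns of $(ib|ja)$
are absolutely summable, uniformly, by Eq.~(\ref{dip}). The same equation shows that
$\Pi_0B$ is of trace class. With $\|\cdot\|_2$ the Hilbert-Schmidt norm, it also gives
\[
\|\Pi_xH\Pi_y\|+\|\Pi_xB\Pi_y\|_2+\|\Pi_xB'\Pi_y\|_2\le Ck(x-y).
\]
Finally, the Hermitian part of $M_X$ is at least $E_g$ and $H$ is bounded, so that
$\|R_X\|\le C/(1+|\omega|)$ for all $X$.

To prove (a), fix $n$ and a large length $\ell$, and let $X$ have $n$ cells and diameter
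$d>n\ell$. Only finitely many sets containing the origin are excluded by this condition.
Divide $X$ into groups by joining cells at distance at most $\ell$. For $Z\subset X$,
expand both factors $R_Z$ in Eq.~(\ref{energy}) in powers of the blocks of $M_Z$ that
connect different groups, and split $B$ and $B'$ into blocks as well. The terms are closed
walks on the groups. A step between groups at distance $d'$ costs a factor at most
$Cn^2k(d')\le Cn^2k(\ell)$, so the series converges for large $\ell$. Each term contains
at least two resolvents, which supply $(1+|\omega|)^{-2}$, and two Hilbert-Schmidt
factors, which bound the trace.

A walk that misses a group does not depend on the part of $Z$ in that group, and so it
cancels in Eq.~(\ref{inc}). Consider a walk that visits all groups. The longest edge of a
minimal spanning tree of $X$ divides $X$ into two parts at distance at least $d/n>\ell$.
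The closed walk passes between these parts at least twice. One such step supplies a factor
$k(d/n)$, and the remaining steps contain a spanning tree of the groups. We complete this to
a tree $T$ on $X$ by edges of length at most $\ell$, at the cost of a constant. The steps
not yet used form a convergent geometric series when $\ell$ is large. Hence
\[
|\Delta(X)|\le C_n\,d^{-3}\sum_T\prod_{xy\in T}k(x-y).
\]
For $L\le d<2L$, summation over each of the $n-1$ edges gives at most $C\ln L$. Adding
the ranges $[2^jL,2^{j+1}L)$ proves (a). It follows that $E_n(Y)\to E_n$ as $Y$ runs
through growing cubes.

\subsection{The randomly frozen crystal}
\label{frozen}
Let each cell of a finite region $Y$ be correlated with probability $p$, independently of
the others. Since $E(X)=\sum_{Z\subset X}\Delta(Z)$, the mean energy per cell is
\begin{equation}
e_Y(p)=\frac1{|Y|}\sum_{X\subset Y}p^{|X|}(1-p)^{|Y|-|X|}E(X)=\sum_nE_n(Y)\,p^n .
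\label{gen}
\end{equation}
We shall bound this polynomial, independently of $Y$, in the ellipse
\[
\Omega_\kappa=\left\{p\in{\bf C}:\ |p|+|1-p|<\frac{\kappa+1}{\kappa-1}\right\}.
\]
Put $p=\sin^2\theta$ with $\theta=\theta_1+i\theta_2$. Then $|p|+|1-p|=\cosh2\theta_2$, and
$\Omega_\kappa$ corresponds to the strip $e^{-2|\theta_2|}>s$. Throughout this subsection
all operators are restricted to $Y$.

Following the augmented-space idea~\cite{mook}, we attach to each cell a two-level system
with states $|0\rangle$ (frozen) and $|1\rangle$ (correlated). The product states are
labeled $|X\rangle$. Let $\nu_x=|1\rangle\langle1|$ and
$\gamma_x=|1\rangle\langle0|-|0\rangle\langle1|$ act at cell $x$, and define
\[
Q=\sum_x\Pi_x\otimes\nu_x,\qquad
{\cal R}=\sum_XR_X\otimes|X\rangle\langle X|,\qquad
O=\exp\Big(\theta\sum_x\gamma_x\Big).
\]
Then $Q{\cal R}={\cal R}$ and $QM{\cal R}=Q$. The matrix $O$ is complex orthogonal, and
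$\langle X|O|\emptyset\rangle^2$ is the weight of $X$ in Eq.~(\ref{gen}). Consequently
the operators
\[
\hat R_Z=\langle Z|O^{-1}{\cal R}O|\emptyset\rangle
=\sum_X\langle X|O|Z\rangle\langle X|O|\emptyset\rangle R_X
\]
satisfy
\[
\sum_Xp^{|X|}(1-p)^{|Y|-|X|}\,{\rm tr}\,(R_XBR_XB')
=\sum_Z{\rm tr}\,(\hat R_ZB\hat R_ZB').
\]
For every vector $\phi$ we have
$\sum_Z\|\hat R_Z\phi\|^2\le\|O^{-1}{\cal R}O\|^2\|\phi\|^2$. The Schwarz inequality
then gives
\begin{equation}
\Big|\sum_Z{\rm tr}\,(\hat R_ZB\hat R_ZB')\Big|
\le\|O^{-1}{\cal R}O\|^2\,\|B_Y\|_2\,\|B'_Y\|_2 .
\label{schwarz}
\end{equation}

For complex $\theta$ the norm of $O$ grows exponentially with $|Y|$. However, each term of
$Q$ involves only one two-level system. Therefore $O^{-1}QO=U^{-1}QU$, where
\[
U=e^{\theta\Gamma},\qquad\Gamma=\sum_x\Pi_x\otimes\gamma_x .
\]
The operator $G=i\Gamma$ is Hermitian with $G^2=1$, so
$\|U^{\pm1}\|=e^{|\theta_2|}$ whatever the size of $Y$. This observation removes the
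volume dependence. As $O$ commutes with $M$, the operator
${\cal R}'=UO^{-1}{\cal R}OU^{-1}$ obeys
\begin{equation}
Q{\cal R}'={\cal R}',\qquad Q\,UMU^{-1}\,{\cal R}'=Q .
\label{rprime}
\end{equation}

We have $U=e^{\theta_1\Gamma}(\cosh\theta_2+G\sinh\theta_2)$, with a unitary first factor.
The term $\omega J$ commutes with $U$ and is anti-Hermitian, and $[G,H]$ is anti-Hermitian
too. The Hermitian part of $UMU^{-1}$ is thus unitarily equivalent to
\[
H\cosh^2\theta_2-GHG\sinh^2\theta_2 .
\]
The operator $A={\rm diag}(A_\lambda,A_0)$ commutes with $G$. By Eq.~(\ref{kappa}),
$H\ge A\ge E_g/\kappa$ and $GHG\le\kappa A$. For $p\in\Omega_\kappa$ the Hermitian part
is therefore at least
\[
\delta=(\cosh^2\theta_2-\kappa\sinh^2\theta_2)\,E_g/\kappa>0 .
\]
For $\psi={\cal R}'\phi$, Eq.~(\ref{rprime}) now yields
$\delta\|\psi\|^2\le{\rm Re}\,\langle\psi|\phi\rangle$. Since $J$ is unitary and commutes
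with $Q$, it also yields $(|\omega|-h)\|\psi\|\le\|\phi\|$, where
$h=e^{2|\theta_2|}\|D+2B\|$. Hence
\[
\|O^{-1}{\cal R}O\|\le\frac{e^{2|\theta_2|}}{\max(\delta,\,|\omega|-h)} .
\]

Put $b^2=\|B_Y\|_2^2/|Y|$, which is at most $\|\Pi_0B\|_2^2$. Interchanging the two
virtual indices shows that $\|\tilde B_Y\|_2\le\frac32\|B_Y\|_2$. We insert these bounds
in Eq.~(\ref{schwarz}) and integrate over $\omega$ and $\mu$ to obtain
\begin{equation}
|e_Y(p)|\le\frac{3b^2}{2\pi}\,e^{4|\theta_2|}\,\frac{h+2\delta}{\delta^2},
\qquad p\in\Omega_\kappa .
\label{key}
\end{equation}
The derivation has used neither periodicity nor the range of the interaction.

\subsection{Bloch limit and summation of the series}
\label{bloch}
By Eq.~(\ref{key}) the $e_Y$ are uniformly bounded on compact subsets of
$\Omega_\kappa$, and their Taylor coefficients at the origin converge along growing cubes.
By Montel's theorem they converge to an analytic function $e(p)$ on $\Omega_\kappa$ with
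Taylor coefficients $E_n$.

To identify $e(1)=\lim E(Y)/|Y|$, we use translation symmetry to write
\[
{\rm tr}\,(R_YBR_YB')=\sum_{x\in Y}{\rm tr}\,(\Pi_0B\,R_{Y-x}B'R_{Y-x}).
\]
If $\phi$ is supported in $Y$, then $R_YM\phi=\phi$. The vectors $M\phi$ with $\phi$
supported in finitely many cells are dense, so $R_Y$ converges strongly to $R=M^{-1}$ as
$Y$ exhausts the lattice. Since $\Pi_0B$ is of trace class, the terms with $x$ far from
the surface tend to ${\rm tr}\,(\Pi_0BRB'R)$. All terms are bounded by
$C(1+|\omega|)^{-2}$, and dominated convergence gives
\[
e(1)=-\frac1\pi\int d\omega\int d\mu(\lambda)\;{\rm tr}\,(\Pi_0BRB'R).
\]
The operator $BRB'R$ commutes with lattice translations. Its trace over one cell is
therefore the Brillouin-zone average of its trace at fixed pair momentum. This is the
Bloch-orbital expression, so $e(1)=E_c$.

The disk $|p|<1/(\kappa-1)$ lies in $\Omega_\kappa$, and Cauchy's estimate proves (c).

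For (b) we use Schwarz's conformal map of a disk onto an ellipse~\cite{kanas}. The function
${\rm sn}(2K\theta/\pi)$ has modulus $r^{-1/2}$ on the edges of the strip
$e^{-2|\theta_2|}>s$. With $\zeta={\rm sn}^2(2K\theta/\pi)$ and $p=\sin^2\theta$ one
obtains the function $p=\Phi(\zeta)$ of Eq.~(\ref{weights}). It maps $|\zeta|<1/r$
conformally onto $\Omega_\kappa$, with $\Phi(0)=0$ and $\Phi(1)=1$. Thus $e(\Phi(\zeta))$
is analytic in this disk, and its Taylor polynomial of degree $N$ takes the value
$\sum_nw_{nN}E_n$ at $\zeta=1$. By Cauchy's estimate the remainder is at most
\[
\frac{r'^{N+1}}{1-r'}\max_{|\zeta|=1/r'}|e(\Phi(\zeta))| .
\]
The same argument applies to $e_Y$, and Result 1 is proved.

Kanas and Sugawa~\cite{kanas} showed that the conformal map of the unit disk onto an
ellipse with foci $\pm1$, normalized to have value $-1$ and positive derivative at the
origin, has positive nonconstant Taylor coefficients. This map is $2\Phi(z/r)-1$, whence
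$0\le w_{nN}\le\Phi(1)^n=1$. The weights therefore never amplify an error in an
increment. In particular, if only sets with at most $N$ cells and diameter below $L$
are kept, the total error is at most
\[
C\,r'^N+L^{-3}\sum_{n=2}^NC_n(\ln L)^{n-1}.
\]
One may also leave the first $m$ orders unweighted and use $w_{n-m,N-m}$ for the rest.
The rate is unchanged, because $p^{-m}[e(p)-\sum_{n\le m}E_np^n]$ is again analytic in
$\Omega_\kappa$. Table \ref{tab} lists some values of $r$.

\subsection{Coupled-cluster doubles}
\label{cc}
We first show that $a_0,a_1,a_2$ are finite. The operator ${\cal D}$ leaves the hole cells
unchanged, so it commutes with $\chi_X$. It acts as a matrix convolution in $(u,v)$ whose
symbol is analytic and at least $2E_g$. Its inverse thus has an exponentially decaying
kernel and is bounded in $\|\cdot\|_*$. The omitted elements $f_{ij}$ give a summable
combination of shifts, which is also bounded. By section \ref{sums}, $a_0$ is finite.

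For the remaining terms we take $i,a$ with spin up and $j,b$ with spin down, and expand
in Goldstone diagrams~\cite{shavitt}. There are finitely many. Each is connected and
contains one two-electron integral and one or two amplitudes. Since spin is conserved along
a line, its two open lines run from $i$ to $a$ and from $j$ to $b$.

Every amplitude or integral has two vertices. Fix the orbital labels and the cell
displacement at each vertex. One lattice vector then determines all the cells along a
fermion line. The diagram becomes a graph whose nodes are the fermion lines, and whose
edges are, up to shifts, the matrices that enter $\|\cdot\|_*$. It can be evaluated by
three operations.

(i) An edge with both ends on one node is a diagonal factor, bounded by its operator norm.

(ii) On a closed line, amplitude and integral vertices alternate. Such a line holds either
one vertex of each kind, or both integral vertices and one vertex from each of two
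amplitudes. In both cases exactly two edges lead away from it, and the sum over its
position is a matrix product.

(iii) The edges that remain join the two open lines and are multiplied entry by entry.
By Schur's inequality~\cite{horn}, the operator norm is submultiplicative for this
product too.

Summing over labels and displacements bounds every diagram whose integral is of type
$(ia|jb)$. The other types that occur, $(ij|kl)$, $(ij|ab)$ and $(ab|cd)$, decay only as
$1/R$. They appear only in linear terms without closed lines, in which the amplitude joins
the two open lines. They therefore enter only through (i) or (iii). Their matrices are
scalar products $\langle\rho_x,\rho'_y\rangle$ in the Coulomb metric. Entrywise
multiplication by such a matrix has norm at most
$\sup\|\rho_x\|\sup\|\rho'_y\|\le Ce^{-\beta(|u|+|v|)}$~\cite{horn}, and its entries obey the
same bound. Hence $a_1$ and $a_2$ are finite.

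The energy is $E(X)=\sum\tilde B_{ia,jb}t_{ij}^{ab}$. Its direct part is the trace over $X$
of a matrix product, and its exchange part is a sum over $X$ of diagonal factors. Thus
$|E(X)|\le C|X|\,\|t\|_*$.

We now solve Eq.~(\ref{ccd}) by the series $t=\sum_{m\ge1}t_m$, with
\[
t_1=\chi_Xt^0,\qquad
t_{m+1}=\chi_X\Big[{\cal L}t_m+\sum_{l=1}^{m-1}{\cal N}(t_l,t_{m-l})\Big].
\]
Since $\chi_X$ does not increase the norm, $\|t_m\|_*$ is bounded by the coefficient of
$z^m$ in the solution of $F=z(a_0+a_1F+a_2F^2)$ that vanishes at $z=0$. This power series
converges up to $z=1/q$, where it equals $\sqrt{a_0/a_2}$. Therefore
$\|t_m\|_*\le Cq^m$ for all $X$, including the whole lattice. In the last case the solution
is translation invariant, and its Fourier transform solves the Bloch-orbital equations.

Each term of $t_m$ contains $m$ factors $\chi_X$, and each factor tests whether two cells
belong to $X$. The contribution of $t_m$ to $e_Y(p)$ is therefore a polynomial of degree at
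most $2m$, and it is bounded by $Cq^m$ on $[0,1]$. Bernstein's lemma states that a
polynomial of degree $n$ bounded by one on $[0,1]$ is bounded by $e^{2n|\theta_2|}$ at
$p=\sin^2\theta$. Consequently
\[
|e_Y(p)|\le C\sum_m\left(q\,e^{4|\theta_2|}\right)^m ,
\]
which is finite throughout $\Omega_\kappa$. This replaces Eq.~(\ref{key}).

It remains to let $Y$ grow. For any $\xi>0$, the sum of the moduli of all the terms in
$t_m$ is at most
\[
C_{m,\xi}\,e^{-\beta_m(|u|+|v|)}(1+|x-y|)^{-3+\xi}.
\]
This follows by induction from Eq.~(\ref{dip}). Shifts, ${\cal D}^{-1}$ and the operations
(i) and (iii) preserve a bound of this form, while each convolution in (ii) at most doubles
$\xi$. The energy contains a further integral obeying Eq.~(\ref{dip}), so at each $m$ its
lattice sum per cell converges absolutely. A term of this sum involving $n$ distinct hole
cells enters $e_Y$ with weight $p^n$ if these cells lie in $Y$. By dominated convergence,
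the $m$th polynomial has a limit along growing cubes, and at $p=1$ this limit is the $m$th
contribution to $E_c$. Hence $e_Y$ converges in $\Omega_\kappa$ to a function with
$e(1)=E_c$. The summation argument of section \ref{bloch} completes the proof of Result 2.

\subsection{Optimality of the rate and of the threshold}
\label{opt}
The models of Result 3 satisfy Eq.~(\ref{kappa}) with $A_\lambda=1$, and they have
$b\le(\kappa-1)/2$. Thus Eq.~(\ref{key}) and statement (b) hold for them uniformly.

Take $m$ cells and $2B=(\kappa-1)\Lambda$, where $\Lambda$ is a uniformly random real
projector of rank $\lfloor\tau m\rfloor$, with $0\le\tau\le1$. The frequency integral gives
$E(X)={\rm tr}\,\varphi(\Lambda_X)$, where
\[
\varphi(u)=\frac12\left[\sqrt{1+(\kappa-1)u}-1\right]-\frac{\kappa-1}4\,u .
\]
Let $X$ be random with density $p$. As $m\to\infty$, the mean of
$m^{-1}{\rm tr}\,\Lambda_X^n$ tends to the moment $\mu_n(p,\tau)$ of a product of two free
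projections~\cite{wachter}. These moments are given by
\[
\sum_{n\ge1}\mu_nz^n=\frac{(p+\tau)z-1+\sqrt S}{2(1-z)},\qquad
S=1-2\sigma z+(p-\tau)^2z^2,
\]
where $\sigma=p+\tau-2p\tau$. Direct differentiation yields
\[
\partial_p\partial_\tau\sum_n\mu_nz^n=z(1-\sigma z)S^{-3/2}=z\,\partial_z(zS^{-1/2}).
\]
Moreover, $S^{-1/2}$ is the average over the angle $\alpha$ of $(1-zu)^{-1}$, with
$u=\sigma+2\sqrt{p(1-p)\tau(1-\tau)}\cos\alpha$. Hence $\partial_p\partial_\tau\mu_n$ is the
average of $nu^{n-1}$. By polynomial approximation of $\varphi'$, the limiting mean
$e(p,\tau)$ of $e_Y(p)$ is the integral over $[0,p]\times[0,\tau]$ of the average of
$\varphi'(u)$.

The generating function of the Legendre polynomials gives
\[
[1+(\kappa-1)u]^{-1/2}=(1-s)\sum_{n\ge0}s^nP_n(1-2u).
\]
By the addition theorem, $P_n(1-2u)$ averages to $P_n(1-2p)P_n(1-2\tau)$. Writing
$I_n(p)=\int_0^pP_n(1-2u)\,du$, we arrive at
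\begin{equation}
e(p,\tau)=\sum_{n\ge0}c_nI_n(p)I_n(\tau),\qquad
c_n=\frac{\kappa-1}4\left[(1-s)s^n-\delta_{n0}\right].
\label{leg}
\end{equation}
By Eq.~(\ref{key}) and Vitali's theorem, the Taylor coefficients of the mean of $e_Y$
converge to those of $e(p,\tau)$.

Now choose any weights $w_1,\ldots,w_N$. For a function $\psi(p)$ define the error
\[
{\cal E}\psi=\psi(1)-\sum_{n=1}^Nw_n\,[p^n]\psi .
\]
If the worst error in the class is $\eta$, then $|{\cal E}e(\cdot,\tau)|\le\eta$ for all
$\tau$. Apply ${\cal E}$ to Eq.~(\ref{leg}), differentiate in $\tau$, and integrate against
$P_n(1-2\tau)$. We integrate by parts and use that $P_n$ has total variation at most $2n$.
The result is
\[
|c_n\,{\cal E}I_n|\le(2n+1)^2\eta .
\]

Let $1<\kappa'<\kappa$, so that $\Omega_{\kappa'}$ is a larger ellipse. Let $\psi$ be analytic
and bounded there, with $\psi(0)=0$. The Legendre coefficients of $\psi'$ are at most
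$Cs_1^n\sup|\psi|$ for some $s_1<s$~\cite{szego}. Expanding $\psi$ in the $I_n$ therefore
gives
\begin{equation}
|{\cal E}\psi|\le C\,\eta\,\sup_{\Omega_{\kappa'}}|\psi| ,
\label{lower}
\end{equation}
with $C$ independent of $N$ and of the weights.

Let $r_1$ and $\Phi_1$ be the modulus and the map belonging to $\kappa'$, and take
$\psi=(r_1\Phi_1^{-1})^{N+1}$. This function is bounded by one, and its first $N$ Taylor
coefficients vanish. Thus ${\cal E}\psi=r_1^{N+1}$ and $\eta\ge r_1^{N+1}/C$. Since
$r_1\to r$ as $\kappa'\to\kappa$, the rate $r$ cannot be improved.

Finally, let $\kappa>2$ and let all weights equal one. Choose $p_0$ with
$1/(\kappa-1)<p_0<1$ and take $\psi=p/(p+p_0)$, which is bounded on $\Omega_{\kappa'}$ for
$\kappa'$ close to $\kappa$. Then $|{\cal E}\psi|=p_0^{-N}/(1+p_0)$, and Eq.~(\ref{lower})
shows that $\eta$ grows geometrically. This proves Result 3.

\section{CONCLUSIONS}
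\label{conclusion}
The agreement between Wannier-function and Bloch-orbital energies, found at the HF level
in ref.~\cite{sdfs}, has been established here for correlation energies, with an error
bound. At the MP2 and RPA levels it holds for every insulator with exponentially localized
Wannier functions. The only change needed in the usual procedure is to multiply each order
by a known weight. By Eq.~(\ref{kbound}), even this is unnecessary for MP2 when the
occupied bands are narrower than the gap, and for RPA when $\epsilon(1+W/E_g)<2$.

The CCD result is conditional on $q<1$, and single excitations, triple excitations and the
exact correlation energy are not covered. We have not estimated the effect of truncating
the virtual space. The guaranteed rate approaches one quickly as $\kappa$ grows. Result 3
shows that this cannot be avoided if only $\kappa$ is known, but it concerns matrix models
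and does not assert that the series of any particular crystal diverges. We have not
evaluated $\kappa$ or $q$ for Li$_2$O and Na$_2$O. Both are determined by HF data alone,
so they can be obtained before any increment is computed.

\begin{table}
\caption{Error reduction factors per order, up to an arbitrarily small increase.
The values for the weighted sum follow from Eq.~(\protect\ref{rate}).
A factor of one or more means that convergence is not guaranteed.}
\begin{tabular}{|l|llll|} \hline
Condition number $\kappa$ & 1.5 & 2 & 3 & 4 \\
Nome $q$ & 0.010 & 0.029 & 0.072 & 0.111 \\ \hline
Unweighted sum, $\kappa-1$ & 0.5 & 1 & 2 & 3 \\
Weighted sum, $r$ & 0.39 & 0.61 & 0.83 & 0.91 \\ \hline
\end{tabular}
\label{tab}
\end{table}
\end{document}
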